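\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Hard edge expansion by Lagrange interpolation]{Hard edge expansion for P\'olya ensembles by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Li found the $1/N$ correction to the hard edge kernel for products of Laguerre ensembles, for the Laguerre Muttalib--Borodin ensemble, and for products involving inverse Laguerre ensembles. We give one short proof for all three. After a Mellin transform the kernel is a Lagrange interpolation formula, in which $N$ enters only through a ratio of gamma functions. The linear term in the expansion of this ratio is the correction. The argument needs no triangular biorthogonal system, recurrence or summation identity, and it identifies the size of the remainder up to the origin. The $O(1/N^2)$ rate for the Laguerre and Jacobi unitary ensembles follows from Bessel's equation.
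\end{abstract}

\maketitle

\section{Introduction}
The eigenvalues of a positive definite random matrix cannot cross the origin, and when the spectrum reaches down to this point one speaks of a hard edge. The classical examples have eigenvalue probability density function (PDF) proportional to
\begin{equation}\label{1.1}
\prod_{l=1}^N W(x_l)\prod_{1\le j<k\le N}(x_k-x_j)^2,
\end{equation}
where $W$ is the Laguerre weight $x^ae^{-x}$ on $(0,\infty)$ or the Jacobi weight $x^a(1-x)^b$ on $(0,1)$, with $a,b>-1$. Their $k$-point correlations are $k\times k$ determinants with kernel $(W(x)W(y))^{1/2}\sum_{n<N}\pi_n(x)\pi_n(y)$, the $\pi_n$ being the orthonormal polynomials for $W$. We denote these two kernels by $K_N^{(L)}$ and $K_N^{(J)}$. When the origin is magnified by $4N$ and $4N^2$ respectively, both tend to the Bessel kernel \cite{Fo10}
\begin{equation}\label{1.2}
K^{\rm hard}(X,Y)=\frac14\int_0^1J_a(\sqrt{Xt})J_a(\sqrt{Yt})\,dt.
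\end{equation}

Edelman, Guionnet and P\'ech\'e \cite{EGP16} conjectured the $1/N$ correction to the law of the smallest Laguerre eigenvalue. Proofs were given by Bornemann \cite{Bo16} and by Perret and Schehr \cite{PS16}. The correction can be removed by shifting $N$ to $N+a/2$ in the scaling. Forrester and Li \cite{FL22} then obtained the correction to the kernel for three families of P\'olya ensembles. For products of Laguerre ensembles their result is
\begin{equation}\label{1.3}
\frac1NK_N\Big(\frac xN,\frac yN\Big)=\int_0^1F(xt)G(yt)\,dt-\frac1{2N}\Big(x\frac\partial{\partial x}-y\frac\partial{\partial y}\Big)F(x)G(y)+O\Big(\frac1{N^2}\Big),
\end{equation}
with $F$ a hypergeometric function and $G$ a Meijer $G$-function. Higher order terms have since been studied for Jacobi $\beta$-ensembles \cite{FRS26} and, by Riemann--Hilbert methods, for unitary invariant ensembles \cite{LMZ26}. For the non-symmetric kernels in \eqref{1.3} we know of no proof other than that of \cite{FL22}.

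That proof starts from the biorthogonal pair $\{p_n,q_n\}$ of Kieburg and K\"osters \cite{KK16}. Differential recurrences are used to sum $\sum_{n<N}p_n(x)q_n(y)$ to an integral of $p_{N-1}q_N$. These two functions are then expanded, family by family, and an integration by parts brings the product of the expansions to the form \eqref{1.3}.

The purpose of this note is to show that these steps can be omitted. We keep the monomials $x^j$ as one half of the biorthogonal system. The other half is then given by the Lagrange polynomials in the Mellin variable $s$. In the resulting formula the scaled kernel differs from its limit only by a factor $R(j,s)$, a ratio of gamma functions equal to $1$ at $s=j$. Each correction to $R$ is therefore divisible by $j-s$. This cancels the denominator $j-s$ which couples the two variables, and \eqref{1.3} can be read off. The tools required are the determinantal formula for biorthogonal ensembles, Mellin inversion and Stirling's formula.

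The finite $N$ formula is not new. It is what one gets by evaluating one integral by residues in the double contour formulas of Kuijlaars and Zhang \cite{KZ14}, Kuijlaars and Stivigny \cite{KS14} and Forrester and Wang \cite{FW17}, or in the general formula of Claeys and Zhang \cite{CZ26}. The first three of these works also obtain the leading hard edge limit from a ratio of gamma functions. Our contribution is to carry this route to the correction terms, by means of one uniform estimate for that ratio.

The kernel is derived in Section \ref{S2.2} and the estimate in Section \ref{S2.3}. The main result, Proposition \ref{main}, is proved in Section \ref{S3.1}. It contains the kernel expansions of \cite[Props.~3.2--3.4]{FL22}, as we check in Section \ref{S3.2}. In Section \ref{S3.3} we deduce that
\begin{equation}\label{1.4}
\frac1{4\nu}K_N^{(L)}\Big(\frac X{4\nu},\frac Y{4\nu}\Big)\Big|_{\nu=N+a/2}
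\quad\text{and}\quad
\frac1{4\nu^2}K_N^{(J)}\Big(\frac X{4\nu^2},\frac Y{4\nu^2}\Big)\Big|_{\nu=N+(a+b)/2}
\end{equation}
both equal $K^{\rm hard}(X,Y)+O(1/N^2)$. The appendices of \cite{FL22}, on $\beta$-ensembles and on moments, concern separate questions and are not treated here.

\section{Preliminaries}
\subsection{P\'olya ensembles --- weights of gamma type}\label{S2.1}
The P\'olya ensemble \cite{KK16,KK19} with weight $w$ on $(0,\infty)$ has eigenvalue PDF proportional to
\begin{equation}\label{2.1}
\det\big[x_k^{j-1}\big]_{j,k=1}^N\,\det\Big[\Big(-x_k\frac{\partial}{\partial x_k}\Big)^{j-1}w(x_k)\Big]_{j,k=1}^N .
\end{equation}
Fix integers $M\ge1$, $L\ge0$ and real parameters $\theta_m>0$, $a_m>-1$ $(1\le m\le M)$ and $b_l>-1$ $(1\le l\le L)$. We assume that
\[
L\le\Theta:=\theta_1+\dots+\theta_M,
\]
and specify $w$ by its Mellin transform,
\begin{equation}\label{2.2}
\int_0^\infty y^sw(y)\,dy=\mu_N(s):=\mu(s)\prod_{l=1}^L\Gamma(N+b_l-s),\qquad
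\mu(s):=\prod_{m=1}^M\Gamma(\theta_ms+a_m+1).
\end{equation}
The rightmost pole of $\mu$ is at $s=-\gamma$, where $\gamma=\min_m(a_m+1)/\theta_m>0$. We write $d$ for its order. The integral in \eqref{2.2} converges in a vertical strip which has left boundary $\re s=-\gamma$ and contains $0,1,\dots,N-1$.

Up to the normalisation of $w$, the ensembles considered in \cite{FL22} are the following cases.
\begin{enumerate}
\item[(i)] Products of $M$ Laguerre ensembles \cite{AIK13}: all $\theta_m=1$, and $L=0$.
\item[(ii)] The Laguerre Muttalib--Borodin ensemble \cite{Bo98}, in the variables $x_l^\theta$: $M=1$, $\theta_1=\theta>0$, and $L=0$.
\item[(iii)] Products of $M$ Laguerre and $M$ inverse Laguerre ensembles \cite{Fo14}: all $\theta_m=1$, and $L=M$.
\end{enumerate}

\subsection{P\'olya ensembles --- the kernel from interpolation}\label{S2.2}
We use the following standard fact (\cite{Bo98}, \cite[\S5.8]{Fo10}). Let $\{f_j\}_{j=0}^{N-1}$ and $\{g_j\}_{j=0}^{N-1}$ be bases for the spans of the functions in the first and second determinant of \eqref{2.1}, with $\int_0^\infty f_ig_j\,dy=\delta_{ij}$. Then the $k$-point correlation is $\det[K_N(x_i,x_j)]_{i,j=1}^k$, where $K_N(x,y)=\sum_jf_j(x)g_j(y)$. This sum does not depend on the choice of bases, so it is the kernel studied in \cite{FL22}.

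The Lagrange polynomials for the nodes $0,\dots,N-1$ are
\begin{equation}\label{2.3}
\ell_j(s)=\prod_{\substack{0\le i<N\\ i\ne j}}\frac{i-s}{i-j}
=\frac{(-1)^j}{j!\,(j-s)\,\Gamma(-s)}\,\frac{\Gamma(N-s)}{\Gamma(N-j)} .
\end{equation}
Throughout we write $\sigma=-\re s$. For $c>0$, let $\cC_c$ be the wedge $s=-\sigma\pm i(\sigma-c)$, $\sigma\ge c$, traversed upwards.

\begin{proposition}\label{kernel}
For $0<c<\gamma$ we have
\begin{equation}\label{2.4}
K_N(x,y)=\sum_{j=0}^{N-1}\frac{x^j}{\mu_N(j)}\,\frac1{2\pi i}\int_{-c-i\infty}^{-c+i\infty}\ell_j(s)\,\mu_N(s)\,y^{-s-1}\,ds.
\end{equation}
There is a $y_0>0$, independent of $N$, such that for $0<y<y_0$ the line of integration may be replaced by $\cC_c$.
\end{proposition}

\begin{proof}
For fixed real $\alpha$, and $z\to\infty$ with $|\arg z|\le7\pi/8$, Stirling's formula gives
\begin{equation}\label{2.5}
\log|\Gamma(z+\alpha)|=\re z\,(\log|z|-1)-\im z\,\arg z+O(\log|z|).
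\end{equation}
Thus $\mu_N$ decays exponentially on vertical lines. By Mellin inversion, the integral in \eqref{2.4}, with its factor $1/2\pi i$, equals $\ell_j(-y\frac d{dy}-1)w(y)$ and has Mellin transform $\ell_j(s)\mu_N(s)$. It therefore lies in the second span, and its integral against $y^i$ is $\ell_j(i)\mu_N(i)=\delta_{ij}\mu_N(j)$ for $0\le i<N$. This proves \eqref{2.4}.

Between the line and the wedge we have $|\arg s|\ge\pi/2$ and $|\im s|\ge\sigma-c$. Since $L\le\Theta$, it follows from \eqref{2.5} that in this region, as $s\to\infty$ with $N$ fixed,
\[
\log|\mu_N(s)|\le\kappa\sigma-\tfrac\pi2\Theta|\im s|+O(\log|s|),\qquad \kappa=\Theta-L-\sum_m\theta_m\log\theta_m .
\]
For $y<y_0:=e^{-\kappa}$ the integrand is then exponentially small in $|s|$. It has no poles in the region, so Cauchy's theorem applies.
\end{proof}

The functions which describe the limit are
\begin{equation}\label{2.6}
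F(x)=\sum_{j=0}^\infty\frac{(-x)^j}{j!\,\mu(j)},\qquad
G(y)=\frac1{2\pi i}\int_{\cC_c}\frac{\mu(s)}{\Gamma(-s)}\,y^{-s-1}\,ds\quad(0<c<\gamma).
\end{equation}
Both converge faster than geometrically. Indeed $\mu(j)\ge2^{-M}$, while by \eqref{2.5}
\begin{equation}\label{2.7}
|\mu(s)/\Gamma(-s)|\le C^\sigma\sigma^{-(\Theta+1)\sigma}
\end{equation}
on any wedge whose vertex is not a pole, and for large $\sigma$ also between two such wedges. Here and below $C$ denotes a constant independent of $N,j,s,x,y$, whose value may change from line to line.

\subsection{A uniform estimate for a ratio of gamma functions}\label{S2.3}
Fix a real number $\eta$, and put $\nu=N+\eta$ and $b_0=0$. Define
\begin{equation}\label{2.8}
R(j,s)=\prod_{l=0}^L\nu^{s-j}\,\frac{\Gamma(N+b_l-s)}{\Gamma(N+b_l-j)},\qquad
A(j,s)=\sum_{l=0}^L\Big(b_l-\eta-\frac{j+s+1}2\Big).
\end{equation}
For fixed $j$ and $s$, the expansion $R=1+(j-s)A/\nu+O(\nu^{-2})$ is classical \cite{TE51}. We need a version which can be summed over $j$ and integrated over $s$.

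\begin{proposition}\label{ratio}
Put $n=1+j+|s|$ and $\Lambda=2^{(L+1)j}(2+\sigma/\nu)^{(L+1)\sigma}$. For $N$ sufficiently large, and for all integers $j\ge0$ and all $s$ with $\re s\le0$,
\begin{equation}\label{2.9}
\Big|R(j,s)-1-\frac{(j-s)A(j,s)}\nu\Big|\le\frac{Cn^4\Lambda}{\nu^2}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $n^2\le\nu$. The digamma function satisfies $\psi(z)=\log z-1/(2z)+O(|z|^{-2})$ for $\re z\ge1$. Integrating along the segment from $s$ to $j$ gives
\begin{align*}
\log R&=\sum_{l=0}^L\int_s^j\big(\psi(N+b_l-u)-\log\nu\big)\,du\\
&=\sum_{l=0}^L\int_s^j\Big(\frac{b_l-\eta-u-\frac12}\nu+O\Big(\frac{n^2}{\nu^2}\Big)\Big)du
=\frac{(j-s)A}\nu+O\Big(\frac{n^3}{\nu^2}\Big).
\end{align*}
This is $O(n^2/\nu)$, hence bounded. Exponentiating gives \eqref{2.9}, since $\Lambda\ge1$.

If $n^2>\nu$, then $1$ and $(j-s)A/\nu$ are both $O(n^4/\nu^2)$, and it suffices to show that $|R|\le\Lambda$. For $j\ge N$ the factor $1/\Gamma(N-j)$ makes $R=0$. Let $j<N$, and take $N$ so large that $N+b_l\le2\nu$ for each $l$. Then
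\[
0<\frac{\Gamma(N+b_l)}{\Gamma(N+b_l-j)}\le(2\nu)^j,\qquad
\frac{|\Gamma(N+b_l-s)|}{\Gamma(N+b_l)}\le\frac{\Gamma(N+b_l+\sigma)}{\Gamma(N+b_l)}\le(2\nu+\sigma)^\sigma,
\]
the last inequality because $\psi(t)<\log t$ for $t>0$. Multiplying these bounds gives $|R|\le\Lambda$.
\end{proof}

\section{Hard edge scaling to $O(1/N)$}
\subsection{The general expansion}\label{S3.1}
We measure the remainder against the function
\[
\omega(y)=y^{\gamma-1}(1+|\log y|)^{d-1},
\]
which is the order of magnitude of $G(y)$ as $y\to0$.

\begin{proposition}\label{main}
Let $K_N$ be the kernel of the ensemble \eqref{2.1}, \eqref{2.2}. Fix $\eta\in\mathbb R$ and $S>0$, and put $\nu=N+\eta$ and $B=b_1+\dots+b_L$. As $N\to\infty$, uniformly for $0\le x\le S$ and $0<y\le S$,
\begin{multline}\label{3.1}
\frac1{\nu^{L+1}}K_N\Big(\frac x{\nu^{L+1}},\frac y{\nu^{L+1}}\Big)=\int_0^1F(xt)G(yt)\,dt\\
+\frac1\nu\bigg(B-(L+1)\eta-\frac{L+1}2\Big(x\frac\partial{\partial x}-y\frac\partial{\partial y}\Big)\bigg)F(x)G(y)+O\Big(\frac{\omega(y)}{N^2}\Big).
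\end{multline}
\end{proposition}

\begin{proof}
Fix $0<c<\gamma$, and for a function $h(j,s)$ write
\[
\langle h\rangle=\sum_{j=0}^\infty\frac{(-x)^j}{j!\,\mu(j)}\,\frac1{2\pi i}\int_{\cC_c}h(j,s)\,\frac{\mu(s)}{\Gamma(-s)}\,y^{-s-1}\,ds .
\]
Let $N$ be so large that $S/\nu^{L+1}<y_0$. Substitute \eqref{2.3} in \eqref{2.4}, and recall that $R=0$ for $j\ge N$. This shows that the left side of \eqref{3.1} is exactly
\begin{equation}\label{3.2}
\Big\langle\frac R{j-s}\Big\rangle=\Big\langle\frac1{j-s}\Big\rangle+\frac1\nu\langle A\rangle+\langle E\rangle,
\qquad E:=\frac{R-1}{j-s}-\frac A\nu .
\end{equation}
Now $\langle1\rangle=F(x)G(y)$. Multiplication of $h$ by $j$ acts as $x\,\partial/\partial x$, and multiplication by $s+1$ acts as $-y\,\partial/\partial y$. Also $1/(j-s)=\int_0^1t^{j-s-1}\,dt$. Hence the first two terms of \eqref{3.2} are the first two terms of \eqref{3.1}. The interchanges involved are justified by \eqref{2.7}.

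It remains to bound $\langle E\rangle$. The function $E$ is analytic for $\re s<0$, and there $|E|\le Cn^4\Lambda/(\sigma\nu^2)$ by Proposition \ref{ratio}. Choose $c'>\gamma$ such that $-\gamma$ is the only pole of $\mu$ with $\re s\ge-c'$, and move the contour to $\cC_{c'}$. On this contour $n\le C(1+j)\sigma$ and $|y^{-s-1}|\le y^{c'-1}S^{\sigma-c'}$. By \eqref{2.7} its contribution is at most
\[
\frac{Cy^{c'-1}}{\nu^2}\sum_{j=0}^\infty\frac{(1+j)^4(2^{L+1}S)^j}{j!}\int_{c'}^\infty\sigma^3\bigg(\frac{CS\,(2+\sigma/\nu)^{L+1}}{\sigma^{\Theta+1}}\bigg)^{\sigma}d\sigma .
\]
As $L\le\Theta$, for $\sigma\ge1$ the large bracket is at most $CS(2/\sigma+1/\nu)^{L+1}$. This is less than $\frac12$ once $\sigma$ and $\nu$ exceed a fixed constant. The same bound justifies moving the contour. The contribution is therefore $O(y^{c'-1}/\nu^2)$, which is $O(\omega(y)/N^2)$.

For each $j$, the residue at $s=-\gamma$ is $y^{\gamma-1}$ times a polynomial in $\log y$ of degree less than $d$. Cauchy's estimate for $E$, on a fixed small circle about $-\gamma$, bounds its coefficients by $C(1+j)^42^{(L+1)j}/\nu^2$. Summing over $j$ gives $O(\omega(y)/N^2)$ again.
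\end{proof}

\subsection{Product ensembles and the Muttalib--Borodin model}\label{S3.2}
Take $\eta=0$. In cases (i) and (iii) of Section \ref{S2.1}, the definitions \eqref{2.6} read
\[
F(x)=\frac{{}_0F_M(-;a_1+1,\dots,a_M+1;-x)}{\prod_{m=1}^M\Gamma(a_m+1)},\qquad
G(y)=G^{M,0}_{0,M+1}\Big(\begin{matrix}-\\a_1,\dots,a_M,0\end{matrix}\,\Big|\,y\Big).
\]
In case (ii), with $a=a_1$, summing residues gives the Wright Bessel functions of \cite{Bo98},
\begin{equation}\label{3.3}
F(x)=\sum_{j=0}^\infty\frac{(-x)^j}{j!\,\Gamma(\theta j+a+1)},\qquad
G(y)=\frac1\theta\sum_{k=0}^\infty\frac{(-1)^k\,y^{(a+1+k)/\theta-1}}{k!\,\Gamma((a+1+k)/\theta)}.
\end{equation}
In cases (i) and (ii) we have $L=B=0$, so \eqref{3.1} is \eqref{1.3}. This gives the kernel expansions of \cite[Props.~3.2 and 3.3]{FL22}, the latter for every $\theta>0$. In case (iii) the scale is $N^{M+1}$ and the correction is
\[
\frac1N\bigg(\sum_{l=1}^Mb_l-\frac{M+1}2\Big(x\frac\partial{\partial x}-y\frac\partial{\partial y}\Big)\bigg)F(x)G(y),
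\]
which is that of \cite[Prop.~3.4]{FL22}.\footnote{We compare with the arXiv version of \cite{FL22}. There the constant $\prod_m\Gamma(a_m+1)$ is omitted from $F$, and in the definitions of $F$ and $G$ in Prop.~3.3, $x^j$ and $\Gamma(s)$ should read $(-x)^j$ and $\Gamma(s+1)$.} Taking determinants, in each case the scaled $k$-point correlations converge at the rate $O(1/N)$.

\subsection{The Laguerre and Jacobi unitary ensembles}\label{S3.3}
When $M=\theta_1=1$, the derivative term in \eqref{3.1} is cancelled on passing to the symmetric form of the kernel.

\begin{proposition}\label{bessel}
Let $a,b>-1$ and $\nu=N+\eta$. Uniformly for $0<X,Y\le S$,
\begin{align*}
\frac1{4\nu}K_N^{(L)}\Big(\frac X{4\nu},\frac Y{4\nu}\Big)&=K^{\rm hard}(X,Y)+\frac{a-2\eta}{8\nu}J_a(\sqrt X)J_a(\sqrt Y)+O\Big(\frac{(XY)^{a/2}}{N^2}\Big),\\
\frac1{4\nu^2}K_N^{(J)}\Big(\frac X{4\nu^2},\frac Y{4\nu^2}\Big)&=K^{\rm hard}(X,Y)+\frac{a+b-2\eta}{4\nu}J_a(\sqrt X)J_a(\sqrt Y)+O\Big(\frac{(XY)^{a/2}}{N^2}\Big).
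\end{align*}
In particular, with the choices of $\nu$ in \eqref{1.4}, the kernels and all $k$-point correlations converge at the rate $O(1/N^2)$.
\end{proposition}

\begin{proof}
Take $M=\theta_1=1$ and $a_1=a$, with either $L=0$, or $L=1$ and $b_1=b$. Then $\omega(y)=y^a$, and $w(y)$ is proportional to $y^ae^{-y}$ or $y^a(1+y)^{-a-b-N-1}$ respectively. The functions in the second determinant of \eqref{2.1} span $W$ times the polynomials of degree less than $N$, where
\[
W(y)=y^ae^{-y}\quad(L=0),\qquad W(y)=y^a(1+y)^{-a-b-2N}\quad(L=1).
\]
So the ensemble is of the form \eqref{1.1}, and its symmetric kernel is $\tilde K_N(x,y)=(W(x)/W(y))^{1/2}K_N(x,y)$. In both cases
\begin{equation}\label{3.4}
\bigg(\frac{W(x/\nu^{L+1})}{W(y/\nu^{L+1})}\bigg)^{1/2}=\Big(\frac xy\Big)^{a/2}\Big(1-\frac{L+1}{2\nu}(x-y)+O(N^{-2})\Big).
\end{equation}

Put $\phi(x)=J_a(2\sqrt x)$ and $H(x,y)=\int_0^1\phi(xt)\phi(yt)\,dt$. By \eqref{3.3} with $\theta=1$, we have $F(x)=x^{-a/2}\phi(x)$ and $G(y)=y^{a/2}\phi(y)$. Bessel's equation reads $(x\frac d{dx})^2\phi=(a^2/4-x)\phi$. It shows that the function $(x\frac\partial{\partial x}-y\frac\partial{\partial y})\phi(xt)\phi(yt)$ has $t$-derivative $-(x-y)\phi(xt)\phi(yt)$. This function is $O(t^{a+1})$ as $t\to0$, so integrating over $0<t<1$ gives Lommel's identity
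\[
\Big(x\frac\partial{\partial x}-y\frac\partial{\partial y}\Big)\phi(x)\phi(y)=-(x-y)H(x,y).
\]
Consequently
\[
\Big(\frac xy\Big)^{a/2}\Big(x\frac\partial{\partial x}-y\frac\partial{\partial y}\Big)F(x)G(y)=-(x-y)H(x,y)-a\,\phi(x)\phi(y).
\]
When \eqref{3.1} is multiplied by \eqref{3.4}, the two terms in $(x-y)H/\nu$ cancel. We are left with
\begin{equation}\label{3.5}
\frac1{\nu^{L+1}}\tilde K_N\Big(\frac x{\nu^{L+1}},\frac y{\nu^{L+1}}\Big)=H(x,y)+\frac{B+(L+1)(a/2-\eta)}\nu\,\phi(x)\phi(y)+O\Big(\frac{(xy)^{a/2}}{N^2}\Big).
\end{equation}
For $L=0$, setting $x=X/4$ and $y=Y/4$ gives the Laguerre statement.

For $L=1$, the substitution $x=u/(1-u)$ maps the functions $W(x)^{1/2}\times(\text{polynomial of degree}<N)$ unitarily onto the corresponding functions for the Jacobi weight. Hence
\[
K_N^{(J)}(u,v)=\frac1{(1-u)(1-v)}\,\tilde K_N\Big(\frac u{1-u},\frac v{1-v}\Big).
\]
For $u=X/4\nu^2$ and $v=Y/4\nu^2$, the factors $1-u$ and $1-v$ are $1+O(N^{-2})$. Since $H(x,y)$ and $\phi(x)\phi(y)$ are $(xy)^{a/2}$ times entire functions, these factors affect only the remainder in \eqref{3.5}. The Jacobi statement follows.
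\end{proof}

By \eqref{1.2}, $\frac14J_a(\sqrt X)J_a(\sqrt Y)=(X\frac\partial{\partial X}+Y\frac\partial{\partial Y}+1)K^{\rm hard}(X,Y)$. The case $\eta=0$ therefore gives the derivative forms of the two corrections stated in the introduction of \cite{FL22}.\footnote{In the first form of the Jacobi correction there, $(a+b)/2N$ should read $(a+b)/4N$. As a check, $K_N^{(J)}(0,0)=N(N+b)$ when $a=0$.}

\begin{remark}
1.~The factor $\omega(y)$ in \eqref{3.1} cannot be reduced. Fix a large $N$ and let $y\to0$. By the last step of the proof, $\langle E\rangle/\omega(y)$ tends to a nonzero multiple of $\sum_jE(j,-\gamma)(-x)^j/(j!\,\mu(j))$. This entire function is not identically zero, because $R=0$ for $j\ge N$ and so $E(j,-\gamma)$ grows linearly in $j$. Thus the unweighted bound $O(1/N^2)$ always holds when $y$ stays away from $0$, and it holds up to $y=0$ precisely when $\omega$ is bounded there.

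\smallskip
2.~The proof extends to all orders. Use Stirling's series for $\psi$ in Proposition \ref{ratio}. For $n^2\le\nu$, the coefficient of $\nu^{-r}$ in $\log R$ is then a polynomial in $j,s$ of degree at most $r+1\le2r$ which is divisible by $j-s$, and truncation before $\nu^{-p}$ leaves an error $O(n^{p+1}\nu^{-p})$. Exponentiation preserves the degree bound $2r$ and the divisibility. So there are polynomials $A_1=A,A_2,\dots$ such that
\[
R=1+(j-s)\sum_{r=1}^{p-1}\frac{A_r(j,s)}{\nu^r}+O\Big(\frac{n^{2p}\Lambda}{\nu^p}\Big).
\]
For $n^2>\nu$ this holds as before, each term being bounded by the remainder. Hence \eqref{3.1} continues with the finite rank terms $\nu^{-r}A_r(x\frac\partial{\partial x},-y\frac\partial{\partial y}-1)F(x)G(y)$ for $r<p$, and with remainder $O(\omega(y)/N^p)$.

\smallskip
3.~The expansions of $p_{N-1}$ and $q_N$ in \cite{FL22} were not needed, but they also follow. Up to normalisation and scaling of the argument, these functions are given by \eqref{2.6} with $R(j,0)$ inserted in the sum and $R(0,s)$ inserted in the integral. Put $D=x\frac d{dx}$. Proposition \ref{ratio}, with the remainder estimated as in Section \ref{S3.1}, shows that they equal
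\[
F+\frac1\nu\,D\,A(D,0)F+O\Big(\frac1{N^2}\Big)\quad\text{and}\quad
G+\frac1\nu(D+1)\,A(0,-D-1)G+O\Big(\frac{\omega}{N^2}\Big).
\]
\end{remark}

\end{document}
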